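\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{On the General Ericksen--Leslie System: A Short Proof of
Well-posedness and Stability near Local Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wu, Xu and Liu on global
well-posedness and stability of the penalized Ericksen--Leslie system near
local energy minimizers on the three-dimensional torus. First, we show that
every local minimizer is a constant unit vector, whatever the penalty
parameter. Next, we solve the system near such a vector by the contraction
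principle, in a norm adapted to the initial data. The argument needs no
Galerkin scheme, no nonlinear energy inequality and no \L ojasiewicz--Simon
inequality. It gives an exponential rate of convergence and does not use
Parodi's relation. Finally, we apply the same product estimate to the case
of large viscosity.\smallskip

\noindent\textbf{Keywords}: Nematic liquid crystals, Ericksen--Leslie system,
local minimizers, global strong solutions, exponential stability.\\
\textbf{AMS Subject Classification}: 35B35, 35B40, 35Q35, 76A15.
\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like a liquid while its molecules keep a
preferred direction. The theory of Ericksen and Leslie \cite{E,Le} describes
it by a velocity $v$ and a director $d$, both with values in $\mathbb R^3$.
We work on the unit torus $Q=\mathbb R^3/\mathbb Z^3$ and relax the
constraint $|d|=1$ by a Ginzburg--Landau penalty. The elastic energy and the
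total energy are
\[
 E(d)=\int_Q\Big(\frac12|\nabla d|^2+\frac\kappa4(|d|^2-1)^2\Big)dx,
 \qquad \mathcal E=\frac12\|v\|^2+E(d),
\]
where $\kappa=\varepsilon^{-2}>0$ is arbitrary and $\|\cdot\|$ is the $L^2$
norm. Let $A$ and $\Omega$ be the symmetric and skew parts of
$\nabla v=(\partial_jv_i)_{ij}$, and put
\[
 f(d)=\kappa(|d|^2-1)d,\qquad h=\Delta d-f(d).
\]
The general Ericksen--Leslie system is
\begin{align}
 v_t+v\cdot\nabla v+\nabla P&=\nabla\cdot(\sigma-\nabla d\odot\nabla d),
 \qquad \nabla\cdot v=0,\label{e1}\\
 d_t+v\cdot\nabla d-\Omega d&=N,\label{e2}
\end{align}
with $(v,d)|_{t=0}=(v_0,d_0)$. Here
$(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$,
$(\nabla\cdot\sigma)_i=\partial_j\sigma_{ij}$, and
\begin{align}
 N&=-\lambda_1^{-1}(h+\lambda_2Ad),\label{N}\\
 \sigma&=\mu_1(d\cdot Ad)\,d\otimes d+\mu_2N\otimes d+\mu_3\,d\otimes N
 +\mu_4A\notag\\
 &\quad+\mu_5\,Ad\otimes d+\mu_6\,d\otimes Ad.\label{sigma}
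\end{align}
Throughout the paper the coefficients are constants satisfying
\begin{gather}
 \lambda_1=\mu_2-\mu_3<0,\quad \lambda_2=\mu_5-\mu_6,\quad
 \mu_1\ge0,\quad \mu_4>0,\quad \mu_5+\mu_6\ge0,\label{H1}\\
 |\lambda_2-\mu_2-\mu_3|\le2\sqrt{-\lambda_1(\mu_5+\mu_6)}.\label{H2}
\end{gather}
Wu, Xu and Liu \cite{WXL} assume \eqref{H1} and distinguish two cases.
Their \textbf{Case I} requires Parodi's relation $\mu_2+\mu_3=-\lambda_2$
together with $\lambda_2^2\le-\lambda_1(\mu_5+\mu_6)$. Their
\textbf{Case II} requires strict inequality in \eqref{H2}. Both are
contained in \eqref{H1}--\eqref{H2}.

The analysis of the penalized system goes back to Lin and Liu
\cite{LL95,LL00}. For general coefficients, global weak solutions were
constructed in \cite{CRW}, and their uniqueness in two dimensions was studied
in \cite{DW}. For the system with the constraint $|d|=1$, small global
solutions were obtained by Wang, Zhang and Zhang \cite{WZZ}. Hieber and
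Pr\"uss \cite{HP} proved, without Parodi's relation, that solutions of the
constrained system starting near a constant equilibrium converge
exponentially. They use maximal regularity and the generalized principle of
linearized stability \cite{PSZ}.

Our subject is \cite[Theorem 5.2]{WXL}, which states the following. In
Case I, let $d^*$ be a local minimizer of $E$ in $H^1$. There are
$\sigma_1,\sigma_2>0$ such that, if $v_0$ is solenoidal with mean zero and
\begin{equation}\label{data}
 \|v_0\|_{H^1}\le1,\quad \|d_0-d^*\|_{H^2}\le1,\quad
 \|v_0\|\le\sigma_1,\quad \|d_0-d^*\|_{H^1}\le\sigma_2,
\end{equation}
then there is a unique global strong solution. It converges in
$H^1\times H^2$, at an algebraic rate, to an equilibrium $(0,d_\infty)$, and
$\mathcal E(t)\to E(d_\infty)=E(d^*)$. The proof in \cite{WXL} combines a
semi-Galerkin scheme, a higher-order energy identity with fourteen error
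terms, a continuation argument and the \L ojasiewicz--Simon inequality.
Parodi's relation provides a cancellation in that identity. The results of
\cite{HP,PSZ} do not directly cover this theorem: $d^*$ is not assumed
constant, and the data are only bounded in the norm in which the solution is
constructed.

\medskip
\textit{Summary of results}. We prove this theorem, in a stronger form, as
Theorem \ref{main} and Corollary \ref{cor}. The proof rests on two
observations.

First, every local minimizer of $E$ is a constant unit vector (Lemma
\ref{rigid}). We sum the second variation over three explicit test fields.
This is the averaging method of Lawson and Simons \cite{LS}, with the fields
that Leung \cite{Leung} used for harmonic maps into spheres. For the
Ginzburg--Landau energy, constancy of stable solutions is known on convex
domains \cite{JM} and on spheres \cite{Ch}; see also \cite{G} for rigidity
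of low-energy critical points on $S^2$. We do not know a reference for Lemma
\ref{rigid} itself.

Next, the data \eqref{data} are small in a weighted combination of the two
norms, and the product estimate in this combination is uniform in the weight
(Lemma \ref{prod}). So we are left with a small perturbation of a linear
system with constant coefficients. One contraction argument gives existence
and uniqueness, and shows that the distance to the equilibria is halved in a
fixed time. This last step is an elementary form of the idea behind
\cite{PSZ}. The resulting smallness condition is the analogue of Leray's
condition on $\|v_0\|\|\nabla v_0\|$ for the Navier--Stokes equations
\cite{Leray}.

Finally, we recover the large viscosity results
\cite[Theorems 4.1 and 4.2]{WXL}. The proof of Theorem \ref{main} does not
depend on this part.

\medskip
\textit{Plan of the paper}. Section 2 contains the pointwise inequality
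behind the energy law. In Section 3 we determine the local minimizers. In
Section 4 we prove the main theorem. Section 5 treats large viscosity.

\section{Basic Dissipation Inequality}

We regard \eqref{N} and \eqref{sigma} as algebraic functions
$N[d,\nabla v,h]$ and $\sigma[d,\nabla v,h]$ of a vector, a matrix and a
vector. They are polynomial in $d$ and linear in $(\nabla v,h)$. The next
lemma is the pointwise form of the usual energy computation
(cf.\ \cite{LL00,WXL}). It is the only place where the structure of the
Leslie stress matters.

\begin{lemma}\label{diss}
Let $\mathcal D[d,\nabla v,h]=\sigma:\nabla v+h\cdot(N+\Omega d)$. For every
$\rho>0$ there is $c>0$, depending only on $\rho$ and the coefficients, such
that
\[
 \mathcal D[d,\nabla v,h]\ge c\,(|A|^2+|h|^2)\qquad\text{whenever }|d|\le\rho.
\]
\end{lemma}

\begin{proof}
For any vector $b$ we have $(b\otimes d):\nabla v=b\cdot(A+\Omega)d$ and
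$(d\otimes b):\nabla v=b\cdot(A-\Omega)d$. Hence the terms of
$\sigma:\nabla v$ that contain $\Omega$ add up to
$(\lambda_1N+\lambda_2Ad)\cdot\Omega d=-h\cdot\Omega d$. It follows that
$\mathcal D=\mu_1(d\cdot Ad)^2+\mu_4|A|^2+q$, where
\[
 q=-\lambda_1|N|^2-(\lambda_2-\mu_2-\mu_3)N\cdot Ad+(\mu_5+\mu_6)|Ad|^2.
\]
By \eqref{H2}, $q\ge0$, so $\mathcal D\ge\mu_4|A|^2$. By Young's inequality,
also $\mathcal D\ge q\ge\frac12|\lambda_1||N|^2-C\rho^2|A|^2$. Thus
$\mathcal D$ controls $|A|^2+|N|^2$, and $h=-\lambda_1N-\lambda_2Ad$.
\end{proof}

\section{Local Minimizers of the Elastic Energy}

As in \cite{WXL}, a local minimizer is a map $d^*\in H^1(Q;\mathbb R^3)$
such that $E\ge E(d^*)$ on some $H^1$-neighborhood of $d^*$.

\begin{lemma}\label{rigid}
For every $\kappa>0$, each local minimizer of $E$ is a constant unit vector.
\end{lemma}

\begin{proof}
Let $d$ be a local minimizer and $s=|d|^2$. Then
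\begin{equation}\label{EL}
 -\Delta d=\kappa(1-s)d,
\end{equation}
and $d$ is smooth by elliptic regularity. At a maximum point of $s$ we have
$0\ge\frac12\Delta s=|\nabla d|^2+\kappa s(s-1)$. Therefore $s\le1$ on $Q$.

The second variation
\[
 J(\phi)=\int_Q\big(|\nabla\phi|^2-\kappa(1-s)|\phi|^2
 +2\kappa(d\cdot\phi)^2\big)dx
\]
is nonnegative. Take $\phi_i=e_i-d_id$, where $e_1,e_2,e_3$ is the standard
basis. Then
\begin{gather*}
 \sum_i|\nabla\phi_i|^2=2s|\nabla d|^2+\tfrac12|\nabla s|^2,\\
 \sum_i|\phi_i|^2=3-2s+s^2,\qquad \sum_i(d\cdot\phi_i)^2=s(1-s)^2.
\end{gather*}
Testing \eqref{EL} with $2sd$ gives
\[
 \int_Q\big(2s|\nabla d|^2+|\nabla s|^2\big)dx=2\kappa\int_Qs^2(1-s)\,dx.
\]
Since $2s^2-(3-2s+s^2)+2s(1-s)=-(1-s)(3-s)$, we obtain
\[
 0\le\sum_iJ(\phi_i)=-\frac12\|\nabla s\|^2-\kappa\int_Q(1-s)^2(3-s)\,dx.
\]
As $s\le1$, this forces $s\equiv1$. By \eqref{EL}, $d$ is then harmonic, and
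hence constant.
\end{proof}

\begin{remark}
The computation uses that $d$ has three components. We make no claim about
the planar variant mentioned in \cite[Remark 1.1]{WXL}.
\end{remark}

\section{Well-posedness and Nonlinear Stability near Local Minimizers}

We use the norms $\|g\|_{H^j}=\|(1-\Delta)^{j/2}g\|$, write $(\cdot,\cdot)$
for the $L^2$ inner product, and let $\mathbb P$ be the Leray projection.
For $j=0,1,2$ set
\[
 X^j=\Big\{(v,u)\in H^j\times H^{j+1}:\ \nabla\cdot v=0,\ \int_Qv\,dx=0\Big\},
\]
with $\|(v,u)\|_{X^j}^2=\|v\|_{H^j}^2+\|u\|_{H^{j+1}}^2$. Thus $X^1$ is the
phase space $V\times\mathbf H^2_p$ of \cite{WXL}. A \emph{strong solution}
on $[0,T]$ is a solution of \eqref{e1}--\eqref{e2} in
$L^\infty(0,T;X^1)\cap L^2(0,T;X^2)$. By the equations and the inequality
\begin{equation}\label{basic}
 \|ab\|_{H^1}\le C\|a\|_{H^2}\|b\|_{H^1},
\end{equation}
its time derivative lies in $L^2(0,T;X^0)$. So it belongs to
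\[
 Z_T=C([0,T];X^1)\cap L^2(0,T;X^2).
\]

\subsection{A weighted norm}

Let $K\ge1$ be a parameter, to be chosen from the initial data. Define the
Fourier multiplier $\Lambda=(K+K^{-1}(1-\Delta))^{1/2}$, so that
\begin{equation}\label{Lam}
 \|\Lambda g\|_{H^j}^2=K\|g\|_{H^j}^2+K^{-1}\|g\|_{H^{j+1}}^2.
\end{equation}
On constants, $\Lambda$ is multiplication by $\ell=(K+K^{-1})^{1/2}\ge1$.
We equip $Z_T$ and $Y_T=L^2(0,T;H^1)$ with the complete norms
\[
 \|U\|_{Z_T}=\sup_{[0,T]}\|\Lambda U\|_{X^0}+\|\Lambda U\|_{L^2(0,T;X^1)},
 \qquad \|F\|_{Y_T}=\|\Lambda F\|_{L^2(0,T;L^2)}.
\]
In the rest of this section, constants depend only on $\kappa$ and the
coefficients. In particular, \emph{they do not depend on $K$}.

\begin{lemma}\label{prod}
For $a\in H^2$ and $b\in H^1$ we have
$\|\Lambda(ab)\|\le C\|\Lambda a\|_{H^1}\|\Lambda b\|$.
\end{lemma}

\begin{proof}
By the Agmon and Gagliardo--Nirenberg inequalities and \eqref{Lam},
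\[
 m:=\|a\|_{L^\infty}+\|\nabla a\|_{L^3}
 \le C\|a\|_{H^1}^{1/2}\|a\|_{H^2}^{1/2}\le C\|\Lambda a\|_{H^1}.
\]
Now $\|ab\|\le m\|b\|$, and $\|ab\|_{H^1}\le Cm\|b\|_{H^1}$ because
$H^1\subset L^6$. Insert these two bounds in \eqref{Lam}.
\end{proof}

\subsection{Linearization at a constant director}

Fix a unit vector $n$, and write $d=n+u$ and $U=(v,u)$. The linear parts of
$h$, $N$ and $\sigma$ are
\[
 h_n=\Delta u-2\kappa(n\cdot u)n,\qquad N_n=N[n,\nabla v,h_n],\qquad
 \sigma_n=\sigma[n,\nabla v,h_n].
\]
The system \eqref{e1}--\eqref{e2} becomes
\begin{equation}\label{lin}
 v_t=\mathbb P\nabla\cdot(\sigma_n+S),\qquad u_t=N_n+\Omega n+R,
\end{equation}
where $(S,R)$ is equal to
\[
 F(U)=\big(\sigma-\sigma_n-v\otimes v-\nabla u\odot\nabla u,\ \
 N-N_n+\Omega u-v\cdot\nabla u\big).
\]
Let $\bar u$ be the mean of $u$ and let $\Pi u=\bar u-(n\cdot\bar u)n$ be
its part orthogonal to $n$. The constants in the next two lemmas are
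independent of $n$ and $T$.

\begin{lemma}\label{linear}
There are $C_1\ge1$ and $\gamma>0$ with the following property. For any
$U_0=(v_0,u_0)\in X^1$ and $F=(S,R)\in Y_T$, the linear system \eqref{lin}
has a unique solution $U\in Z_T$ with $U(0)=U_0$, and
\begin{equation}\label{L1}
 \|U\|_{Z_T}\le C_1(1+T)\big(\|\Lambda U_0\|_{X^0}+\|F\|_{Y_T}\big).
\end{equation}
If $F=0$, then
\begin{equation}\label{L2}
 \|\Lambda(U(t)-(0,\Pi u_0))\|_{X^0}\le C_1e^{-\gamma t}\|\Lambda U_0\|_{X^0}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients are constant, so each Fourier mode solves its own linear
ODE. This gives uniqueness. It also suffices to prove the estimates for
finite Fourier sums, since \eqref{L1} then shows that the Fourier series of
the solution converges in $Z_T$.

The mean of $\nabla v$ vanishes and the mean of $h_n$ is parallel to $n$.
Hence
\begin{equation}\label{mean}
 (\Pi u)_t=\Pi R.
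\end{equation}
Put $W=(v,u-\Pi u)$ and
$\mathcal E_n=\frac12(\|v\|^2+\|\nabla u\|^2)+\kappa\|n\cdot u\|^2$. We have
\[
 2\|A\|^2=\|\nabla v\|^2,\qquad
 \|h_n\|^2=\|\Delta u\|^2+4\kappa\|\nabla(n\cdot u)\|^2
 +4\kappa^2\|n\cdot u\|^2.
\]
So, by Poincar\'e's inequality, $\mathcal E_n$ is comparable to
$\|W\|_{X^0}^2$, and $\|A\|^2+\|h_n\|^2$ is comparable to $\|W\|_{X^1}^2$.
Testing \eqref{lin} with $v$ and $-h_n$ gives
\[
 \frac{d}{dt}\mathcal E_n
 =-\int_Q\mathcal D[n,\nabla v,h_n]\,dx-(S,\nabla v)-(R,h_n).
\]
By Lemma \ref{diss} and Young's inequality,
\begin{equation}\label{linen}
 \frac{d}{dt}\mathcal E_n+c\|W\|_{X^1}^2\le C\|F\|^2.
\end{equation}
Integrating \eqref{mean} and \eqref{linen} yields \eqref{L1} with the
identity in place of $\Lambda$. If $F=0$, then $\Pi u$ is constant and
$\mathcal E_n$ decays exponentially, which yields \eqref{L2} with the
identity in place of $\Lambda$. Finally, $\Lambda$ commutes with $\Pi$, and
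$\Lambda U$ solves \eqref{lin} with data $\Lambda U_0$ and $\Lambda F$.
Apply the two estimates to $\Lambda U$.
\end{proof}

\begin{lemma}\label{nonlin}
There is $C_2\ge1$ such that, for $U$ and $U'$ in the unit ball of $Z_T$,
\[
 \|F(U)-F(U')\|_{Y_T}\le
 C_2\big(\|U\|_{Z_T}+\|U'\|_{Z_T}\big)\|U-U'\|_{Z_T}.
\]
\end{lemma}

\begin{proof}
Recall that $\sigma$ and $N$ are polynomial in $d$ and linear in
$(\nabla v,h)$, and that $f(n+u)$ is a polynomial in $u$ without constant
term. So each component of $F(U)$ is a finite linear combination, with
coefficients bounded uniformly in $n$, of monomials
\[
 u^k\,w\,w'\qquad\text{and}\qquad u^{k+1}\,\partial_iw\qquad(k\ge0).
\]
Here $u^k$ stands for a product of $k$ components of $u$, and $w,w'$ are
components of $(v,u,\nabla u)$. Observe that
\[
 \|\Lambda u\|_{H^1},\ \|\Lambda w'\|\le\|\Lambda U\|_{X^0},\qquad
 \|\Lambda w\|_{H^1},\ \|\Lambda\partial_iw\|\le\|\Lambda U\|_{X^1}.
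\]
Apply Lemma \ref{prod} repeatedly, with $w'$ or $\partial_iw$ as the last
factor $b$. Exactly one factor is then measured by $\|\Lambda U\|_{X^1}$,
which we take in $L^2(0,T)$. The others are measured by
$\|\Lambda U\|_{X^0}$, which we take in $L^\infty(0,T)$. Thus each monomial
is the diagonal of a bounded multilinear map from $Z_T$ to $Y_T$ of degree
at least two. Changing one factor at a time gives the claim.
\end{proof}

\subsection{Contraction towards the equilibria}

\begin{proposition}\label{step}
There are $T,\delta,L>0$ with the following property. Let $K\ge1$, $|n|=1$
and $(v_0,d_0)\in X^1$, and suppose that
\[
 r:=\|\Lambda(v_0,d_0-n)\|_{X^0}\le\delta.
\]
Then \eqref{e1}--\eqref{e2} has a strong solution on $[0,T]$, which is
unique on every $[0,t]\subset[0,T]$. Moreover, for some unit vector $n'$,
\[
 \|(v,d-n)\|_{Z_T}\le2Lr,\qquad \|\Lambda(v(T),d(T)-n')\|_{X^0}\le\frac r2.
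\]
\end{proposition}

\begin{proof}
Define $T$, $L$ and $\delta$ by
\[
 C_1e^{-\gamma T}=\frac14,\qquad L=C_1(1+T),\qquad \delta=\frac1{32C_2L^3}.
\]
Let $\Phi(U)$ be the solution of \eqref{lin} with initial value
$(v_0,d_0-n)$ and forcing $F(U)$. By \eqref{L1} and Lemma \ref{nonlin},
$\|\Phi(0)\|_{Z_T}\le Lr$, and on the ball of radius $3L\delta\le1$ the map
$\Phi$ has Lipschitz constant at most $6C_2L^2\delta\le\frac12$. Hence
$\Phi$ maps the closed ball of radius $2Lr$ into itself and has a fixed
point $U=(v,d-n)$ there.

The same contraction estimate holds on each $[0,t]\subset[0,T]$. Let
$U'=(v',d'-n)$ come from another strong solution with the same data. The
function $t\mapsto\|U'\|_{Z_t}$ is continuous and equals $r$ at $t=0$. As
long as it is at most $3L\delta$, we have $U'=U$ on $[0,t]$, so it is in
fact at most $2L\delta$. Thus it never reaches $3L\delta$, and $U'=U$.

Now let $p=\Pi(d_0-n)$, so that $p\perp n$ and $\ell|p|\le r$. Since
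\[
 \|U-\Phi(0)\|_{Z_T}\le LC_2(2Lr)^2\le r/8,
\]
the estimate \eqref{L2} for $\Phi(0)$ gives
\[
 \|\Lambda(v(T),d(T)-n-p)\|_{X^0}\le r/4+r/8.
\]
The unit vector $n'=(n+p)/|n+p|$ satisfies
\[
 \ell\,|n+p-n'|=\ell\big(\sqrt{1+|p|^2}-1\big)\le r^2/2\le r/8.
\]
Adding the last two estimates finishes the proof.
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H2}. There are $\eta,\beta,C>0$, depending only on
$\kappa$ and the coefficients, with the following property. Let $d^*$ be a
local minimizer of $E$, let $(v_0,d_0)\in X^1$, and suppose that
$U_0=(v_0,d_0-d^*)$ satisfies
\begin{equation}\label{small}
 \|U_0\|_{X^0}\|U_0\|_{X^1}\le\eta.
\end{equation}
Then:

(i) The system \eqref{e1}--\eqref{e2} has a unique global strong solution
$(v,d)$.

(ii) There is a constant unit vector $d_\infty$ with
$|d_\infty-d^*|\le C\|U_0\|_{X^0}$ such that
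\begin{equation}\label{decay}
 \|(v(t),d(t)-d_\infty)\|_{X^j}\le Ce^{-\beta t}\|U_0\|_{X^j}
 \qquad(t\ge0,\ j=0,1).
\end{equation}
In particular, $\mathcal E(t)\to E(d_\infty)=E(d^*)=0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{rigid}, $n_0:=d^*$ is a constant unit vector. Choose
$K=\|U_0\|_{X^1}/\|U_0\|_{X^0}\ge1$, or $K=1$ if $U_0=0$. By \eqref{Lam},
$r=\|\Lambda U_0\|_{X^0}$ satisfies
\begin{equation}\label{r}
 r^2=2K\|U_0\|_{X^0}^2=2K^{-1}\|U_0\|_{X^1}^2
 =2\|U_0\|_{X^0}\|U_0\|_{X^1}.
\end{equation}
With $\eta=\delta^2/2$ we have $r\le\delta$. Apply Proposition \ref{step} at
the times $0,T,2T,\dots$, always with this $K$. We obtain (i), together with
unit vectors $n_k$ such that
\[
 \|\Lambda(v(t),d(t)-n_k)\|_{X^0}\le2L\,2^{-k}r
 \qquad\text{for }kT\le t\le(k+1)T.
\]
Comparing two consecutive bounds at $t=(k+1)T$ gives
$\ell|n_{k+1}-n_k|\le3L\,2^{-k}r$. So $n_k$ converges to a unit vector
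$d_\infty$, with $\ell|d_\infty-n_k|\le6L\,2^{-k}r$. Therefore
\[
 \|\Lambda(v(t),d(t)-d_\infty)\|_{X^0}\le16L\,2^{-t/T}r,\qquad
 K^{1/2}|d_\infty-d^*|\le6Lr.
\]
By \eqref{Lam} and \eqref{r}, these are the estimates in (ii), with
$\beta=(\log2)/T$. The last assertion follows from the continuity of
$\mathcal E$ on $X^0$.
\end{proof}

\begin{corollary}[Nonlinear stability]\label{cor}
Assume \eqref{H1}--\eqref{H2}, and let $d^*$ be a local minimizer of $E$.
For any $M>0$, the conclusions of Theorem \ref{main} hold for all
$(v_0,d_0)\in X^1$ with
\[
 \|v_0\|_{H^1},\ \|d_0-d^*\|_{H^2}\le M,\qquad
 \|v_0\|,\ \|d_0-d^*\|_{H^1}\le\frac{\eta}{4M}.
\]
Moreover, $(0,d^*)$ is Lyapunov stable, in the sense that for these data
\[
 \sup_{t\ge0}\|(v(t),d(t)-d^*)\|_{X^j}\le C\|(v_0,d_0-d^*)\|_{X^j}
 \qquad(j=0,1).
\]
\end{corollary}

\begin{proof}
The hypotheses imply \eqref{small}. The last estimate follows from (ii) and
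the triangle inequality.
\end{proof}

\begin{remark}
The case $M=1$ contains \cite[Theorem 5.2 and Corollary 5.1]{WXL}. Indeed,
\eqref{decay} implies the rate $(1+t)^{-\theta/(1-2\theta)}$ stated there,
for every $\theta\in(0,\frac12)$. The fact that we do not need Parodi's
relation is consistent with the linear instability in
\cite[Theorem 6.1]{WXL}. That theorem assumes $\mu_5<\mu_2$, whereas
\eqref{H1}--\eqref{H2} give
$\mu_2+\mu_3-\lambda_2\le-\lambda_1+\mu_5+\mu_6$, that is, $\mu_2\le\mu_5$.
\end{remark}

\section{Well-posedness and Long-time Behavior for Large Viscosity}

For large $\mu_4$ the data need not be near a minimizer, but the coupling
terms are again a small perturbation. In this section $U=(v,d)$.

Test \eqref{e1} with $v$ and \eqref{e2} with $-h$, and use the identity
$(\nabla d\odot\nabla d,\nabla v)=-(v\cdot\nabla d,h)$. This shows that
strong solutions obey the energy law
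\begin{equation}\label{law}
 \frac{d}{dt}\mathcal E=-\int_Q\mathcal D[d,\nabla v,h]\,dx\le0.
\end{equation}

\begin{theorem}[Global well-posedness]\label{large}
Assume \eqref{H1}--\eqref{H2} and let $(v_0,d_0)\in X^1$. There is
$\mu_4^0$, depending on the data, on $\kappa$ and on the coefficients other
than $\mu_4$, such that for $\mu_4\ge\mu_4^0$ the system has a unique global
strong solution. This solution is bounded in $X^1$.
\end{theorem}

\begin{proof}
Let $\nu=\mu_4/2\ge1$ and $\alpha=-1/\lambda_1$. The system reads
\begin{equation}\label{split}
 v_t-\nu\Delta v=\mathbb P\nabla\cdot\tilde S,\qquad
 d_t-\alpha\Delta d=\tilde R-\alpha f(d),
\end{equation}
where
\[
 \tilde S=\sigma-\mu_4A-v\otimes v-\nabla d\odot\nabla d,\qquad
 \tilde R=\Omega d+\alpha\lambda_2Ad-v\cdot\nabla d.
\]
Neither expression involves $\mu_4$, and all constants below are independent
of $\nu$. By \eqref{basic}, if $\|U\|_{X^1}\le\rho$, then
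\begin{equation}\label{SR}
 \|\tilde S\|_{H^1}\le C_\rho\|U\|_{X^2},\qquad
 \|\tilde R\|_{H^1}\le C_\rho\|v\|_{H^2},\qquad \|f(d)\|_{H^1}\le C_\rho.
\end{equation}

\textbf{Step 1.} For $\tau\le1$ put
\[
 \tn{U}=\sup_{[0,\tau]}\|U\|_{X^1}+\|U\|_{L^2(0,\tau;X^2)}
 +\nu^{1/2}\|v\|_{L^2(0,\tau;H^2)}.
\]
The energy estimates for the Stokes and heat equations bound the solution of
\eqref{split}, with the right-hand sides regarded as given, by
\[
 \tn{U}\le C_3\Big(\|U(0)\|_{X^1}
 +\big\|(\nu^{-1/2}\tilde S,\ \tilde R-\alpha f)\big\|_{L^2(0,\tau;H^1)}\Big),
 \qquad C_3\ge1.
\]
The map $U\mapsto(\nu^{-1/2}\tilde S,\tilde R-\alpha f(d))$ is polynomial
and vanishes at $0$, and $\tilde R$ is bilinear in $(v,d)$. By
\eqref{basic}, on the ball $\tn{U}\le3C_3\rho$ this map is Lipschitz into
$L^2(0,\tau;H^1)$ with constant $C_\rho(\nu^{-1/2}+\tau^{1/2})$. Choose
$\tau=\tau(\rho)$ and $\nu\ge\nu_0(\rho)$ so that this constant is at most
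$1/(2C_3)$. As in Proposition \ref{step}, each datum with
$\|U(0)\|_{X^1}\le\rho$ then has a unique strong solution on $[0,\tau]$. Two
such solutions satisfy
\begin{equation}\label{Lip}
 \tn{U-U'}\le2C_3\|U(0)-U'(0)\|_{X^1}.
\end{equation}

\textbf{Step 2.} By \eqref{law}, $\|d\|_{H^1}\le B$, where $B$ depends only
on $\mathcal E(0)$ and $\kappa$. Hence
\[
 \|f(d)-d\|_{H^1}\le C(1+\|d\|_{L^6}^2)\|d\|_{H^2}\le C_B\|d\|_{H^3}^{1/2}.
\]
Let $y=\|U\|_{X^1}^2$. Take the $X^1$ inner product of \eqref{split} with
$U$. As long as $y\le\rho^2$, \eqref{SR} gives
\[
 \tfrac12y'+c\nu\|v\|_{H^2}^2+\alpha\|d\|_{H^3}^2
 \le C_\rho\|U\|_{X^2}\|v\|_{H^2}+C_B\|d\|_{H^3}^{3/2}.
\]
For $\nu\ge\nu_1(\rho)$, Young's inequality yields $y'+\alpha y\le B_1$,
with $B_1$ independent of $\rho$. Fix $\rho^2>\max\{y(0),B_1/\alpha\}$, and
then $\nu\ge\max\{1,\nu_0(\rho),\nu_1(\rho)\}$. Now $y$ never reaches
$\rho^2$, so Step 1 can be repeated indefinitely.
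\end{proof}

The limit of this solution need not be a minimizer. For the next result, and
only there, we use the \L ojasiewicz--Simon inequality \cite{S,Hu}: for each
critical point $\psi$ of $E$ there are $\theta\in(0,\frac12)$ and $b>0$ such
that
\begin{equation}\label{LSI}
 |E(d)-E(\psi)|^{1-\theta}\le\|\Delta d-f(d)\|
 \quad\text{if }d\in H^2,\ \|d-\psi\|_{H^1}<b.
\end{equation}
The argument is Simon's, with \eqref{Lip} used to pass to the strong norm.

\begin{theorem}[Convergence to equilibrium]
For the solution in Theorem \ref{large} there is a critical point $d_\infty$
of $E$ such that, with $\theta$ its exponent in \eqref{LSI},
\[
 \|(v(t),d(t)-d_\infty)\|_{X^1}\le C(1+t)^{-\theta/(1-2\theta)}\qquad(t\ge0).
\]
\end{theorem}

\begin{proof}
Here constants may depend on the solution. Let $g=\|\nabla v\|+\|h\|$. Since
$U$ is bounded in $X^1$, Lemma \ref{diss}, \eqref{law} and \eqref{e2} give
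$\mathcal E'\le-cg^2$ and $\|d_t\|\le Cg$. So there are $t_k\to\infty$ such
that $g(t_k)\to0$ and $d(t_k)$ converges, weakly in $H^2$ and strongly in
$H^1$, to a critical point $d_\infty$. Then $z=\mathcal E-E(d_\infty)$
decreases to $0$. We may assume $z>0$, since otherwise the solution is
eventually stationary.

Whenever $\|d(t)-d_\infty\|_{H^1}<b$, \eqref{LSI} and the bound
$\|v\|^{2(1-\theta)}\le C\|\nabla v\|$ give $z^{1-\theta}\le Cg$. Hence
\begin{equation}\label{length}
 -(z^\theta)'\ge cg,\qquad z'\le-cz^{2(1-\theta)}.
\end{equation}
Start at $t_k$ with $k$ large. As long as $d$ stays in this neighborhood,
\[
 \|d(t)-d(t_k)\|_{H^1}\le C\|d(t)-d(t_k)\|^{1/2}\le Cz(t_k)^{\theta/2},
\]
so it never leaves. Thus \eqref{length} holds for all large $t$, and
\[
 \|d(t)-d_\infty\|\le C\int_t^\infty g(s)\,ds\le Cz(t)^\theta
 \le C(1+t)^{-\theta/(1-2\theta)}.
\]
Finally, $U_\infty=(0,d_\infty)$ is a stationary solution with
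$\|U_\infty\|_{X^1}\le\rho$, and
$\Delta(d-d_\infty)=h+f(d)-f(d_\infty)$. By \eqref{Lip}, for
$s\in[t-\tau,t]$,
\[
 \|U(t)-U_\infty\|_{X^1}\le2C_3\|U(s)-U_\infty\|_{X^1}
 \le C\big(g(s)+\|d(s)-d_\infty\|\big).
\]
Averaging over $s$ gives the claim for large $t$. For the remaining times it
follows from the boundedness of $U$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CRW} C. Cavaterra, E. Rocca and H. Wu, Global weak solution and
blow-up criterion of the general Ericksen--Leslie system for nematic liquid
crystal flows, \emph{J. Differential Equations} 255 (2013), 24--57.

\bibitem{Ch} D. R. Cheng, Instability of solutions to the Ginzburg--Landau
equation on $S^n$ and $\mathbb{CP}^n$, arXiv:1911.04097.

\bibitem{DW} F. De Anna and H. Wu, Uniqueness of weak solutions for the
general Ericksen--Leslie system with Ginzburg--Landau penalization in
$\mathbb T^2$, arXiv:2107.02101.

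\bibitem{E} J. L. Ericksen, Conservation laws for liquid crystals,
\emph{Trans. Soc. Rheol.} 5 (1961), 23--34.

\bibitem{G} M. Gianocca, Rigidity in the Ginzburg--Landau approximation of
harmonic spheres, arXiv:2509.02389.

\bibitem{HP} M. Hieber and J. Pr\"uss, Dynamics of the Ericksen--Leslie
equations with general Leslie stress I: the incompressible isotropic case,
\emph{Math. Ann.} 369 (2017), 977--996.

\bibitem{Hu} S.-Z. Huang, \emph{Gradient Inequalities}, Math. Surveys
Monogr. 126, Amer. Math. Soc., 2006.

\bibitem{JM} S. Jimbo and Y. Morita, Stability of nonconstant steady-state
solutions to a Ginzburg--Landau equation in higher space dimensions,
\emph{Nonlinear Anal.} 22 (1994), 753--770.

\bibitem{LS} H. B. Lawson and J. Simons, On stable currents and their
application to global problems in real and complex geometry,
\emph{Ann. of Math.} 98 (1973), 427--450.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant
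l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Le} F. M. Leslie, Some constitutive equations for liquid crystals,
\emph{Arch. Ration. Mech. Anal.} 28 (1968), 265--283.

\bibitem{Leung} P.-F. Leung, On the stability of harmonic maps, in
\emph{Harmonic Maps (New Orleans, 1980)}, Lecture Notes in Math. 949,
Springer, 1982, 122--129.

\bibitem{LL95} F.-H. Lin and C. Liu, Nonparabolic dissipative systems
modeling the flow of liquid crystals, \emph{Comm. Pure Appl. Math.} 48
(1995), 501--537.

\bibitem{LL00} F.-H. Lin and C. Liu, Existence of solutions for the
Ericksen--Leslie system, \emph{Arch. Ration. Mech. Anal.} 154 (2000),
135--156.

\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of
solutions to equilibria for quasilinear parabolic problems,
\emph{J. Differential Equations} 246 (2009), 3902--3931.

\bibitem{S} L. Simon, Asymptotics for a class of non-linear evolution
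equations, with applications to geometric problems, \emph{Ann. of Math.} 118
(1983), 525--571.

\bibitem{WZZ} W. Wang, P. Zhang and Z. Zhang, Well-posedness of the
Ericksen--Leslie system, \emph{Arch. Ration. Mech. Anal.} 210 (2013),
837--855.

\bibitem{WXL} H. Wu, X. Xu and C. Liu, On the general Ericksen--Leslie
system: Parodi's relation, well-posedness and stability, \emph{Arch. Ration.
Mech. Anal.} 208 (2013), 59--107. Numbering follows arXiv:1105.2180.

\end{thebibliography}

\end{document}
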